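\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\WH}{\mathsf{WH}}
\newcommand{\hg}{0^{\,\mid\!\!\bullet}}
\newcommand{\Sb}{\boldsymbol{\Sigma}}
\newcommand{\Pb}{\boldsymbol{\Pi}}
\newcommand{\Db}{\boldsymbol{\Delta}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\Col}{\operatorname{Col}}

\title{Projective Separation, Woodin's Hypothesis and a Proper Class of Strong Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\Sb^1_k$-separation, for a single $k\ge 3$, together with projective uniformization, measurability and the Baire property, yields a sharp for a proper class of strong cardinals. The same conclusion follows from $\Pb^1_k$-reduction together with two-step $\Sigma^1_{k+1}$-absoluteness. The reason is that separation keeps the inductive definition of the core model inside one projective pointclass, however many strong cardinals are countable.
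\end{abstract}

\section{Introduction}

Separation, reduction and uniformization are the classical structural properties of a pointclass.

\begin{definition}
The $\Sb^1_k$-separation property holds if for all disjoint $\Sb^1_k$-sets $A_0,A_1$ there is a $\Db^1_k$-set which contains $A_1$ and is disjoint from $A_0$.
\end{definition}

It follows from $\Pb^1_k$-reduction, which in turn follows from $\Pb^1_k$-uniformization. Under $\PD$ all three hold for every odd $k$ (see \cite{Mo}). On their own they have no large cardinal strength. S. Hoffelner forced over $L$ the $\Pi^1_3$-reduction property without $\Pi^1_3$-uniformization \cite{H1}, the $\Pi^1_3$-uniformization property \cite{H2}, and $\Sb^1_k$-separation for all $k\ge3$ at once \cite{H3}. The question behind this line of work is how many consequences of $\PD$ can hold together before large cardinals reappear. Its best known form is the twelfth Victoria Delfino problem \cite{CL}, which concerns the following statement.

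\begin{definition}
Woodin's hypothesis $\WH$ says that every projective set is Lebesgue measurable and has the Baire property, and that every projective relation has a projective uniformization.
\end{definition}

W. H. Woodin derived $x^\dagger$, for every real $x$, from $\WH$ and conjectured that $\WH$ implies $\PD$ \cite{Wo}. J. Steel refuted this: $\WH$ is consistent relative to infinitely many strong cardinals. Its exact strength was found by K. Hauser and R. Schindler \cite{HS}, \cite[Section 9]{Sch}. What remains of the problem is whether $\WH$ implies $\PD$ once we add $\Pb^1_k$-uniformization for all odd $k$.

At the third level the added hypothesis is known to be strong. If all reals have sharps and $\Sigma^1_3(x)$-separation holds for all $x$, then $\Db^1_2$-determinacy holds \cite[Corollary 7.14]{St}. The proof rests on the $\Sigma^1_3$-correctness of the core model $K$. It says nothing about separation at a level $k\ge 4$, where $K$ need not be correct. In view of Hoffelner's results one could therefore hope to force $\Pb^1_k$-reduction, for some large $k$, over the models used for $\WH$ while keeping $\WH$. We show that this is impossible at every level. Here $\hg$ (``zero hand-grenade'') is Schindler's sharp for an inner model with a proper class of strong cardinals \cite{Sch}.

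\begin{thmA}
Assume $\WH$. If $\Sb^1_k$-separation holds for some $k\ge3$, then $\hg$ exists.
\end{thmA}

So if $\hg$ does not exist, then $\WH$ refutes $\Sb^1_k$-separation, $\Pb^1_k$-reduction and $\Pb^1_k$-uniformization for all $k\ge3$. Moreover, adding any one of these statements to $\WH$ strictly raises the consistency strength.

The same happens for generic absoluteness. Two-step $\Sigma^1_{n}$-absoluteness says that $\Sigma^1_n$-statements with real parameters are absolute between any set generic extension of $V$ and any further one. By a theorem of Woodin, for $n=k+1$ it can be forced from $k-2$ strong cardinals (see \cite{Wi}).

\begin{thmB}
Let $k\ge3$. If $\Pb^1_k$-reduction and two-step $\Sigma^1_{k+1}$-absoluteness hold, then $\hg$ exists.
\end{thmB}

Both results come from a statement about $K$. The known projective definitions of $K|\omega_1$ become more complicated with each countable strong cardinal of $K$ (see \cite{Mi}, \cite{HS}), and with infinitely many of them $K|\omega_1$ need not be projective. Separation stops this growth.

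\begin{thmC}
Assume that $\hg$ does not exist. Let $\alpha$ be a limit cardinal of $K$ with $\alpha^{+K}=\omega_1$, and suppose that every $\mu<\alpha$ which is ${<}\alpha$-strong in $K$ is strong in $K$. If $k\ge 3$ and $\Sb^1_k$-separation holds, then the set of codes for countable initial segments of $K$ is $\Sb^1_k$. Moreover there is a $\Sb^1_k$-wellorder of length $\omega_1$ on a set of reals.
\end{thmC}

We do not settle the remaining form of the Delfino problem. The lower bound $\hg$ is far below a Woodin cardinal, and for $k=3$ Steel's theorem gives a stronger conclusion than ours. To our knowledge the cases $k\ge4$ of Theorems A and B are new, and so is Theorem C.

Several ingredients are borrowed. The inductive definition of $K$ is Steel's, and the construction of generically correct models from $\WH$ is Woodin's. Deriving a contradiction from a projective definition of $K$ is the strategy of \cite{HS}. Norms obtained from iteration maps are a familiar tool (see \cite{Sz2}). A least witness is computed from reduction, in the presence of a $\Db^1_k$-wellorder, in \cite[Theorem 2.1]{H4}. The new step is that the counterexamples to a clause in the definition of $K$ have a canonical least element, whose digits can be computed from separation alone.

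\section{Preliminaries}

Reals are elements of $2^\omega$, which we also regard as subsets of $\omega$. In Sections 2.1 and 2.2 we assume that $\hg$ does not exist.

\subsection{Mice below $\hg$}

We use the premice of \cite{Sch}, with Friedman--Jensen indexing. An extender $E$ with critical point $\mu$ has length $\lambda(E)=i_E(\mu)$, and its index is larger than $\lambda(E)$. We say that $\mu$ is \emph{${<}\tau$-strong in $M$} if the indices of the extenders on the sequence of $M$ with critical point $\mu$ are unbounded in $\tau$. It is \emph{strong in $M$} if this holds for $\tau=M\cap \mathrm{Ord}$.

All premice are assumed to be below $\hg$. This means that no critical point $\kappa$ of an extender on the sequence is a limit of ${<}\kappa$-strong cardinals. The existence of $\hg$ is a $\Sigma^1_3$-statement.

In a normal tree on a phalanx $(N,M,\beta)$ we start by taking an extender from $M$, and all extenders with critical point below $\beta$ are applied to $N$. Each model of such a tree lies either above $N$ or above $M$.

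\begin{fact}[{\cite[Sections 1 and 2]{Sch}}]\label{small}
\begin{enumerate}
\item[(a)] Normal trees of limit length have exactly one cofinal branch. Iterability of a countable premouse or phalanx is a $\Pi^1_2$-property of its codes.
\item[(b)] Let $M$ be iterable, with a top extender whose critical point is $\mu$. If $\tau$ is a cardinal of $M$ and $\mu^{+M}<\tau\le\rho_1(M)$, then $\mu$ is ${<}\tau$-strong in $M$.
\item[(c)] Suppose that $E$ is used on the branch leading to a model $Q$ of a normal tree. Then there is no extender $G$ on the sequence of $Q$ with index at least $\lambda(E)$ and $\crit(E)\le\crit(G)<\lambda(E)$.
\end{enumerate}
\end{fact}

Item (c) is Claim 1 in Schindler's proof that normal trees are almost linear. It only concerns the part of the branch from $E$ onwards, so it applies to trees on phalanxes too.

Let $N,N'$ be countable iterable premice which satisfy $\ZFC^-$. Their coiteration is countable; let $P,P'$ be its last models. We say that \emph{$N$ loses} if $P$ is a proper initial segment of $P'$ or the branch to $P'$ drops. In that case the branch to $P$ does not drop and $P\trianglelefteq P'$. If neither side loses, then neither branch drops and $P=P'$. The next fact is a standard consequence of the Dodd--Jensen lemma (see \cite{Outline}).

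\begin{fact}\label{DJ}
One can assign an ordinal $\|N\|$ to each such $N$, and an ordinal $|b|_N$ to each $b\in N$, with the following properties.
\begin{enumerate}
\item[(a)] $\|N\|<\|N'\|$ if and only if $N$ loses against $N'$.
\item[(b)] If $i:N\to P$ and $i':N'\to P$ are iteration maps of countable stacks, then $|b|_N\le|b'|_{N'}$ if and only if $i(b)\le i'(b')$ in the canonical wellorder of $P$.
\end{enumerate}
\end{fact}

\subsection{The core model}

We collect the parts of core model theory which we use without proof. See \cite[Sections 5, 6 and 8]{St} and, for the theory below $\hg$ without a measurable cardinal, \cite[Section 8]{Sch}.

The model $K$ is unchanged by set forcing, and $\alpha^{+K}=\alpha^+$ whenever $\alpha$ is a singular strong limit cardinal of uncountable cofinality. Given a cardinal $\alpha$ of $K$, fix a soundness witness $W$ for $K|\alpha^{+K}$. Thus $W$ is an iterable universal weasel with the hull and definability properties below $\alpha^{+K}$, and there is an elementary embedding from $K$ to $W$ which is the identity on $K|\alpha^{+K}$.

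\begin{definition}
Let $\beta\le\alpha$ be an infinite cardinal of $K$. A premouse $M$ with $K|\beta\trianglelefteq M$ is \emph{$\beta$-strong} if the phalanx $(W,M,\beta)$ is iterable.
\end{definition}

In particular, $\omega$-strong just means iterable.

\begin{fact}\label{K}
Let $\beta\le\alpha$ be an infinite cardinal of $K$. Let $M,M',N$ be premice which satisfy $\ZFC^-$ and extend $K|\beta$.
\begin{enumerate}
\item[(a)] $M$ is $\beta$-strong if and only if there are a normal tree on $W$ with all indices at least $\beta$, and an elementary embedding $\pi$ from $M$ into an initial segment of its last model, with $\pi\restriction\beta=\mathrm{id}$.
\item[(b)] Suppose that $\beta>\omega$, that $M$ is $\beta$-strong, and that $N$ is $\gamma$-strong for all infinite cardinals $\gamma<\beta$ of $K$. Then $(N,M,\beta)$ is iterable.
\item[(c)] If $M$ is $\beta$-strong, then every proper initial segment of $M|\beta^{+M}$ is an initial segment of $K$.
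\item[(d)] Let $M$ and $M'$ be $\beta$-strong. In the coiteration of $(W,M,\beta)$ with $(W,M',\beta)$, it is not the case that both last models lie above $W$.
\end{enumerate}
\end{fact}

Item (d) is the usual application of the hull and definability properties: otherwise the first extenders on the two main branches would be compatible.

\begin{lemma}\label{closure}
Let $\gamma\le\alpha$ be an infinite cardinal of $K$, and let $N\models\ZFC^-$ be $\gamma$-strong. Let $Z$ be the last model, or the direct limit, of a stack of at most $\omega$ normal trees on $N$ in which all critical points are at least $\gamma$. Suppose that $N'\models \ZFC^-$ extends $K|\gamma$ and embeds elementarily into an initial segment of $Z$, by a map which is the identity on $\gamma$. Then $N'$ is $\gamma$-strong.
\end{lemma}

\begin{proof}
Take a tree $\mathcal T$ on $W$ and a map $\pi$ for $N$ as in Fact \ref{K}(a). Copy the stack by $\pi$ onto the last model of $\mathcal T$. Since all critical points are at least $\gamma$, the copy maps are the identity on $\gamma$.

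Now take the embedding normalization of $\mathcal T$ followed by the copied stack (see \cite{Sz1}, \cite{Pairs}). This is a normal tree on $W$. Each of its extenders is an image of an extender used in $\mathcal T$ or in the copied stack, so its indices are at least $\gamma$. The final model of the copied stack embeds into its last model by a map which is the identity on $\gamma$. Composing the embeddings, we see that $N'$ satisfies the condition in Fact \ref{K}(a).
\end{proof}

\subsection{A generically correct ground model}

By Raisonnier's theorem \cite{Ra}, a projective wellorder of an uncountable set of reals gives a non-measurable projective set. So under $\WH$ there is no such wellorder. The following argument is essentially due to Woodin \cite{Wo}.

\begin{lemma}\label{ground}
Assume $\WH$ and let $j<\omega$. There is a transitive model $H$ of $\ZFC$ of height $\omega_1$ with the following property. For every infinite $\alpha<\omega_1$ there is an $H$-generic $g$ for $\Col(\omega,\alpha)$ such that $H[g]$ is $\Sigma^1_j$-correct in $V$.
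\end{lemma}

\begin{proof}
By uniformization there is a total projective function $F$ on the reals such that $F(\langle e,x\rangle)$ witnesses the $e$-th $\Sigma^1_j$-formula at $x$ whenever that formula is true. For infinite $\alpha<\omega_1$, $\tau\subset\omega\times\alpha^{<\omega}$ and $g\in\alpha^\omega$, let $\tau^g=\{n:\exists p\subset g\ (n,p)\in\tau\}$. Put
\[
\tau^*_\alpha=\{(n,p): n\in F(\tau^g)\text{ for comeager many }g\in\alpha^\omega\text{ extending }p\}.
\]
By the Baire property, $(\tau^*_\alpha)^g=F(\tau^g)$ for comeager many $g$.

Let $A=\{(\alpha,\tau,n,p):(n,p)\in\tau_\alpha^*\}$ and $H=L_{\omega_1}[A]$. The set $A$, the model $H$ and its canonical wellorder are projective in the codes. Hence for $x\in H$ the set $\mathcal P(x)\cap H$ is countable, as otherwise an enumeration of $x$ would give a projective wellorder of an uncountable set of reals. Since $\omega_1$ is regular, it follows that $H\models\ZFC$. Also, $\tau\in H$ implies $\tau^*_\alpha\in H$.

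Fix $\alpha$. Only countably many $\tau\subset\omega\times\alpha^{<\omega}$, and only countably many dense subsets of $\alpha^{<\omega}$, lie in $H$. So there is an $H$-generic $g$ with $(\tau^*_\alpha)^g=F(\tau^g)$ for all these $\tau$. Every real of $H[g]$ has the form $\tau^g$, so the reals of $H[g]$ are closed under $F$. Correctness follows by the Tarski--Vaught test.
\end{proof}

\section{Main Proof}

\subsection{Informal discussion of the idea}

A premouse $M$ is $\beta$-strong if it passes a $\Pi^1_2$-test against every $N$ which is $\gamma$-strong for all $\gamma<\beta$. Suppose that the class of these $N$ is $\Db^1_k$. Then being $\beta$-strong is $\Pb^1_k$, and at the next cardinal we would normally need another real quantifier. We want to show instead that being $\beta$-strong is again $\Db^1_k$.

Call a test which $M$ fails a refutation of $M$. Suppose that every refutable $M$ has a distinguished refutation, and that its digits are given by $\Sb^1_k$-conditions. Separation extends these digits to a total $\Db^1_k$-function. Its value is meaningless when $M$ has no refutation, but we can simply check whether the value is a refutation. This decides the existential quantifier.

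For the distinguished refutation we take a leftmost one, ordered first by the mouse order and then by iteration maps. The difficulty is to say ``leftmost'' without quantifying over the $\Db^1_k$-class of test mice. We therefore pass to a subclass of test mice, any two of which can be compared without moving the ordinals below the cardinals already treated. Then all test mice which precede a given one are obtained from it by iterating and taking hulls, and this is a $\Sigma^1_2$-condition.

\subsection{The test mice}

Until the end of Section 3.4 we work under the hypotheses of Theorem C. The letters $\beta,\gamma$ range over infinite cardinals of $K$ which are at most $\alpha$. Let
\[
S=\{\mu<\alpha:\mu\text{ is ${<}\alpha$-strong in }K\}.
\]
Every $\mu\in S$ is strong in $K$, and hence in $W$.

\begin{definition}
A \emph{candidate} is a countable passive premouse $M\models\ZFC^-$ such that $K|\alpha$ is a proper initial segment of $M$ and $\alpha$ is a cardinal of $M$. The class $C_\gamma$ consists of the $\gamma$-strong candidates in which every $\mu\in S\cap\gamma$ is strong.
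\end{definition}

\begin{lemma}\label{above}
If $N,N'\in C_\gamma$, then every extender used in the coiteration of $N$ with $N'$ has critical point at least $\gamma$.
\end{lemma}

\begin{proof}
Coiterate the iterable phalanxes $(W,N,\gamma)$ and $(W,N',\gamma)$. Call an extender \emph{low} if its critical point is below $\gamma$. If no low extender is used, then this coiteration is the coiteration of $N$ with $N'$ and we are done. So assume, by symmetry, that a low extender is used at stage $\xi$ of the tree on $(W,N,\gamma)$. Write $M_\eta$ and $E_\eta$ for the models and extenders of that tree.

We first show by induction that $M_\eta$ lies above $W$ for all $\eta>\xi$. We may take $\xi$ to be least. The cases $\eta=\xi+1$ and $\eta$ a limit are clear. Suppose that $M_\eta$ lies above $W$, and let $E_{\xi'}$ be the first extender on its branch. It is low, so $\xi'\ge\xi$. By Fact \ref{small}(c), there are two possibilities.
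\begin{itemize}
\item $\crit(E_\eta)<\crit(E_{\xi'})$. Then $E_\eta$ is low and is applied to $W$.
\item $\crit(E_\eta)\ge\lambda(E_{\xi'})$. Then $E_\eta$ is applied to some $M_\zeta$ with $\xi'<\zeta\le\eta$, and $M_\zeta$ lies above $W$ by induction.
\end{itemize}
In both cases $M_{\eta+1}$ lies above $W$.

So the last model $Q$ on this side lies above $W$. By Fact \ref{K}(d), the last model $P$ on the other side lies above $N'$. If the branch to $Q$ does not drop, then $Q$ is a weasel. If it drops, then $Q$ is unsound. In either case the usual analysis of a comparison shows that $P\trianglelefteq Q$ and that the branch to $P$ does not drop. The iteration map from $N'$ to $P$ is elementary, and it is the identity on $\gamma$.

Let $E$ be the first extender on the branch to $Q$, and let $\mu=\crit(E)<\gamma$. We claim that $\mu\in S$. All indices in the coiteration are above $\alpha$. So all models involved extend $K|\alpha$ and have $\alpha$ as a cardinal. Hence their proper initial segments above $\alpha$ do not project below $\alpha$. Neither does a model which is reached by dropping to such a segment and iterating it. Therefore the level which has $E$ as its top extender has first projectum at least $\alpha$. Since $\alpha$ is a limit cardinal of $K$, Fact \ref{small}(b) shows that $\mu$ is ${<}\alpha$-strong in $K$, as claimed.

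As $N'\in C_\gamma$, the cardinal $\mu$ is strong in $N'$, and so it is strong in $P$. The coiteration had not terminated when $E$ was used, so the height of $P$ is at least the index of $E$, which exceeds $\lambda(E)$. Thus $P$ has an extender on its sequence with critical point $\mu$ and index at least $\lambda(E)$. Since $P\trianglelefteq Q$, this contradicts Fact \ref{small}(c).
\end{proof}

For $\beta>\omega$ we let
\[
T_\beta=\bigcap_{\gamma<\beta}C_\gamma,\qquad \beta^-=\sup\{\gamma:\gamma<\beta\},
\]
where $\gamma$ still ranges over the infinite cardinals of $K$. We call the elements of $T_\beta$ \emph{test mice}. By Lemma \ref{above}, the coiteration of two test mice only uses critical points which are at least $\beta^-$. The next lemma says that there are enough test mice.

\begin{lemma}\label{test}
Let $\beta>\omega$. A candidate $M$ is $\beta$-strong if and only if $(N,M,\beta)$ is iterable for every $N\in T_\beta$.
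\end{lemma}

\begin{proof}
The implication from left to right is Fact \ref{K}(b).

Suppose that $M$ is not $\beta$-strong. Then $(W|\theta,M,\beta)$ is not iterable, for some regular $\theta>\omega_1$. Every $\mu\in S$ is strong in $W|\theta$, by Fact \ref{small}(b). Take a countable elementary submodel of a large $H_\chi$ which contains $W|\theta$, $M$, $\alpha$ and a putative tree witnessing the failure of iterability. It includes the countable sets $M$ and $\alpha+1$. Let $N$ be the image of $W|\theta$ under the transitive collapse.

Then $N$ is a candidate in which every $\mu\in S$ is strong. The collapsed tree shows that $(N,M,\beta)$ is not iterable. Finally, $N$ embeds into $W|\theta$ by a map which is the identity on $\alpha$. By Fact \ref{K}(a), applied to the trivial tree, $N$ is $\gamma$-strong for all $\gamma$. So $N\in T_\beta$.
\end{proof}

\subsection{The leftmost refutation}

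Fix a bijection $f:\omega\to (K|\alpha)\cup\{\alpha\}$. A \emph{code} for a candidate $N$ is a real which lists the full elementary diagram of $N$ along a bijection $e:\omega\to N$ with $e(2j)=f(j)$ for all $j$. Let $a$ be a real which codes $K|\alpha$ along $f$. The set of codes for candidates is $\Pi^1_1(a)$.

Fix $\beta>\omega$, and add $\beta$ to the information in $a$. By Fact \ref{small}(a), the failure of iterability of $(N,M,\beta)$ is a $\Sigma^1_2(a)$-property of the codes. So it is witnessed by a real $t$ satisfying a $\Pi^1_1(a)$-condition. Let $R(m,u)$ say that
\begin{enumerate}
\item $m$ is a code for a candidate $M$;
\item $u=\langle c,t\rangle$, where $c$ is a code for a candidate $N_u$, along a bijection $e_u$, and every $\mu\in S\cap\beta^-$ is strong in $N_u$;
\item $t$ witnesses that $(N_u,M,\beta)$ is not iterable.
\end{enumerate}
The relation $R$ is $\Pi^1_1(a)$. Fix a $\Pi^1_1(a)$-scale $(\psi_j:j<\omega)$ on $R$ (see \cite[4E]{Mo}). The set of \emph{refutations} of $m$ is
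\[
X_m=\{u:R(m,u)\text{ and }N_u\in T_\beta\}.
\]
By Lemma \ref{test}, the candidate coded by $m$ is $\beta$-strong if and only if $X_m=\emptyset$.

To each $u\in X_m$ we attach the finite sequences of ordinals
\[
s_n(u)=\big(\|N_u\|,\ |e_u(0)|_{N_u},\psi_0(m,u),u(0),\ \dots,\ |e_u(n)|_{N_u},\psi_n(m,u),u(n)\big).
\]
Let $X^n_m$ be the set of $u\in X_m$ for which $s_n(u)$ is lexicographically least. If $X_m\neq\emptyset$, then the sets $X_m^n$ are non-empty and decrease with $n$, and all elements of $X^n_m$ agree on their first $n+1$ digits. In that case let $u_m$ be the real which has these digits for every $n$.

\begin{lemma}\label{limit}
If $X_m\ne\emptyset$, then $u_m\in X_m$.
\end{lemma}

\begin{proof}
Pick $v_n\in X^n_m$ for each $n$, and write $N_n=N_{v_n}$ and $e_n=e_{v_n}$. The $v_n$ converge to $u_m$, and each norm $\psi_j(m,v_n)$ is constant for $n\ge j$. Hence $R(m,u_m)$ holds. Let $N=N_{u_m}$ and $e=e_{u_m}$. It remains to show that $N$ is $\gamma$-strong for all $\gamma<\beta$.

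All the $N_n$ have the same rank in the mouse order. Let $Z_0=N_0$, and let $Z_{n+1}$ be the common last model of the coiteration of $Z_n$ with $N_{n+1}$. We check by induction that $Z_n\in T_\beta$.

If $Z_n\in T_\beta$, then by Lemma \ref{above} this coiteration only uses critical points which are at least $\beta^-$. Its indices are above $\alpha$ and its main branches do not drop. So $Z_{n+1}$ is a candidate in which all $\mu\in S\cap\beta^-$ are strong. By Lemma \ref{closure} it is $\gamma$-strong for all $\gamma<\beta$.

Let $Z$ be the direct limit of the $Z_n$, and let $i_n:N_n\to Z$ be the resulting iteration maps. Each $i_n$ is the identity on $\beta^-$. For fixed $j$, the ordinal $|e_n(j)|_{N_n}$ is constant for $n\ge j$. By Fact \ref{DJ}(b), so is $i_n(e_n(j))$. Define $\pi:N\to Z$ by
\[
\pi(e(j))=\text{the eventual value of } i_n(e_n(j)).
\]
The elementary diagrams of the $N_n$ converge to that of $N$, so $\pi$ is elementary. If $\xi<\beta^-$, say $\xi=f(j)$, then $e(2j)=e_n(2j)=\xi$ for all $n$, and therefore $\pi(\xi)=\xi$. Now $Z$ is the direct limit of a stack on $N_0$ whose critical points are at least $\beta^-$. So Lemma \ref{closure} shows that $N$ is $\gamma$-strong for all $\gamma<\beta$.
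\end{proof}

\begin{lemma}\label{minimal}
There is a $\Sigma^1_2(a)$-relation $B$ such that for all $m,n$ and all $u\in X_m$,
\[
u\notin X^n_m\iff B(m,n,u).
\]
\end{lemma}

\begin{proof}
Let $B(m,n,u)$ say that there are a real $v$ with $R(m,v)$, and countable normal trees $\mathcal T$ on $N_v$ and $\mathcal U$ on $N_u$, with wellfounded models, such that the following hold.
\begin{enumerate}
\item $(\mathcal T,\mathcal U)$ is the terminated coiteration of $N_v$ with $N_u$, and all its critical points are at least $\beta^-$.
\item The main branch of $\mathcal T$ does not drop, and the last model of $\mathcal T$ is an initial segment of the last model of $\mathcal U$.
\item Either $N_v$ loses, or neither side loses and, for the iteration maps $i^{\mathcal T}$ and $i^{\mathcal U}$, the sequence
\[
\big(i^{\mathcal T}(e_v(j)),\ \psi_j(m,v),\ v(j)\big)_{j\le n}
\]
is lexicographically smaller than $\big(i^{\mathcal U}(e_u(j)),\psi_j(m,u),u(j)\big)_{j\le n}$.
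\end{enumerate}
Wellfoundedness, the relation $R$, and the comparison of the norms $\psi_j$ on $R$ are $\Pi^1_1(a)$. The other clauses are Borel in the codes. So $B$ is $\Sigma^1_2(a)$.

Let $u\in X_m$. If $u\notin X^n_m$, take $v\in X^n_m$. By Lemma \ref{above} and Fact \ref{DJ}, the coiteration of $N_v$ with $N_u$ witnesses $B(m,n,u)$.

Conversely, let $v,\mathcal T,\mathcal U$ witness $B(m,n,u)$. The map $i^{\mathcal T}$ embeds $N_v$ into an initial segment of the last model of $\mathcal U$, and it is the identity on $\beta^-$. Since $N_u\in T_\beta$, Lemma \ref{closure} shows that $N_v$ is $\gamma$-strong for all $\gamma<\beta$. Together with $R(m,v)$ this gives $v\in X_m$. By Fact \ref{DJ}, the third clause says that $s_n(v)$ is lexicographically smaller than $s_n(u)$. So $u\notin X^n_m$.
\end{proof}

\subsection{The core model is $\Sb^1_k$}

The next lemma is the only place where separation is used.

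\begin{lemma}\label{delta}
For every infinite cardinal $\beta\le\alpha$ of $K$, the set of codes for $\beta$-strong candidates is $\Db^1_k$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$. For $\beta=\omega$ the set is $\Pb^1_2$, and $k\ge3$.

Let $\beta>\omega$. There are only countably many $\gamma<\beta$, and $\Db^1_k$ is closed under countable intersections. So the set of codes for elements of $T_\beta$ is $\Db^1_k$, and hence so is the relation ``$u\in X_m$''. For $\varepsilon\in\{0,1\}$ let
\[
A_\varepsilon=\{(m,n):\exists u\,\big(u\in X_m\wedge\neg B(m,n,u)\wedge u(n)=\varepsilon\big)\}.
\]
These sets are $\Sb^1_k$. By Lemma \ref{minimal}, $(m,n)\in A_\varepsilon$ holds exactly if $X_m\neq\emptyset$ and $u_m(n)=\varepsilon$. In particular $A_0$ and $A_1$ are disjoint.

Let $D$ be a $\Db^1_k$-set which contains $A_1$ and is disjoint from $A_0$. Define a real $d(m)$ by
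\[
d(m)(n)=1\iff(m,n)\in D.
\]
The function $d$ is total and its graph is $\Db^1_k$. If $X_m\ne\emptyset$, then $d(m)=u_m$, and so $d(m)\in X_m$ by Lemma \ref{limit}. Consequently, for every $m$,
\[
X_m\neq\emptyset\iff d(m)\in X_m.
\]
The right hand side is $\Db^1_k$. By Lemma \ref{test}, so is the set of codes for $\beta$-strong candidates.
\end{proof}

\begin{proof}[Proof of Theorem C]
We claim that a premouse $P$ is a countable initial segment of $K$ if and only if there is an $\alpha$-strong candidate $M$ such that $P$ is a proper initial segment of $M|\alpha^{+M}$.

The implication from right to left is Fact \ref{K}(c). For the converse, recall that $\omega_1=\alpha^{+K}$. So there are arbitrarily large $\eta<\omega_1$ such that $K|\eta$ satisfies $\ZFC^-$ and has $\alpha$ as its largest cardinal. Each such $K|\eta$ is an $\alpha$-strong candidate, by Fact \ref{K}(a). This proves the claim, and by Lemma \ref{delta} the claim is a $\Sb^1_k$-definition.

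There are $\omega_1$ many initial segments $P$ of $K|\omega_1$ with $\rho_\omega(P)=\alpha$. Each of them is sound. So it is determined by its theory with parameters from $\alpha$ and its standard parameter. The enumeration $f$ turns this theory into a real $r_P$, which is computed from any code for $P$ in a Borel way. The relation
\[
\{(r_P,r_Q):P\text{ is a proper initial segment of }Q\}
\]
on these reals is a $\Sb^1_k$-wellorder of length $\omega_1$.
\end{proof}

\subsection{Woodin's hypothesis and generic absoluteness}

Both remaining proofs use the following observation. Suppose that $\hg$ does not exist. By reflection there is a club class of $\alpha$ such that every $\mu<\alpha$ which is ${<}\alpha$-strong in $K$ is strong in $K$. Call such an $\alpha$ \emph{suitable} if it is also a singular strong limit cardinal of cofinality $\omega_1$.

If $\alpha$ is suitable, then $\alpha^{+K}=\alpha^+$. Forcing with $\Col(\omega,\alpha)$ neither changes $K$ nor adds $\hg$. So in the extension $\alpha^{+K}=\omega_1$, and all the hypotheses of Theorem C hold, except possibly separation.

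\begin{proof}[Proof of Theorem A]
Assume $\WH$ and $\Sb^1_k$-separation, and suppose that $\hg$ does not exist. Then the following statements are true:
\begin{enumerate}
\item $\Sb^1_k$-separation holds;
\item there is no $\Sb^1_k$-wellorder of an uncountable set of reals.
\end{enumerate}
Using universal sets, each is a single sentence of second order arithmetic. Choose $j$ above the complexity of both, and let $H$ be given by Lemma \ref{ground}.

Since $H$ has height $\omega_1$, true $\Sigma^1_3$-statements of $H$ are true in $V$ by Shoenfield's theorem. So $\hg$ does not exist in $H$. Let $\alpha$ be suitable in $H$, and let $g$ be generic for $\Col(\omega,\alpha)$ over $H$ such that $H[g]$ is $\Sigma^1_j$-correct. Then $H[g]$ satisfies (1) and (2). By Theorem C, applied in $H[g]$, statement (1) implies that (2) fails there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
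Suppose that $\hg$ does not exist. Fix two $\Pi^1_k(q)$-formulas which reduce a universal pair of $\Pi^1_k$-sets, where $q$ is a real. That they do so is a $\Pi^1_{k+1}(q)$-statement. By absoluteness, $\Pb^1_k$-reduction holds in every set generic extension, and hence so does $\Sb^1_k$-separation.

Let $\alpha$ be suitable and let $g$ be generic for $\Col(\omega,\alpha)$. By Theorem C, in $V[g]$ there are a real $b$ and a $\Sigma^1_k(b)$-formula which defines a wellorder $\prec$ with uncountable field. That the formula defines a wellorder of its field, and that no real enumerates this field, are both $\Pi^1_{k+1}(b)$-statements. They therefore hold in $V[g][h]$, where $h$ is generic for the L\'evy collapse of the continuum of $V[g]$ to $\omega$.

In $V[g][h]$, every element of the field of $\prec$ is definable from $b$ and an ordinal. By homogeneity it belongs to $V[g]$. So the field is countable in $V[g][h]$, which is a contradiction.
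\end{proof}

We close by indicating where the method stops. Apart from the core model theory quoted above, the non-existence of $\hg$ enters through Lemma \ref{above}. Suppose that a critical point below $\gamma$ is a limit of strong cardinals. Then a tree on $(W,N,\gamma)$ can use a low extender and later return to a model above $N$. We do not know how to choose the test mice in that situation so that Lemmas \ref{limit} and \ref{minimal} remain true. In particular we leave open whether $\WH$ together with $\Sb^1_k$-separation, for a single $k\ge4$, implies that there is an inner model with a Woodin cardinal.

\end{document}
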